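\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Limit laws for Berk--Jones and higher criticism statistics\\ over halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the null limit laws of the Berk--Jones and higher criticism statistics when the supremum runs over all halfspaces of $\R^d$, $d\ge2$, with no trimming. These are the cases $s=1$ and $s=2$ of the power divergence family, and on the line they share one Gumbel limit. For Gaussian densities, and for a class of light-tailed densities with smooth convex level sets, we show that the members with $s>1$ are governed by a single observation and those with $0<s<(d-1)/(d+1)$ by nearly empty halfspaces. The members with $(d-1)/(d+1)<s\le1$ have a common Gumbel limit, whose centering involves the centro-affine surface area of the level sets. These results come from a theorem for log-concave laws, which also covers uniform samples from polytopes and from convex bodies of positive affine surface area. Berk--Jones and higher criticism are asymptotically independent for light tails and for polytopes, and asymptotically determine each other for smooth bodies. We also obtain the limit law of an affine invariant test of multivariate normality.
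\end{abstract}

\section{Introduction}

The limit theory of goodness-of-fit statistics that take a supremum and give full weight to the tails is well developed on the real line. Building on Darling and Erd\H{o}s \cite{DE}, Eicker \cite{Eicker} and Jaeschke \cite{Jaeschke} found a Gumbel limit for the supremum of the standardized empirical process, now known as higher criticism \cite{DJ}. The likelihood ratio statistic of Berk and Jones \cite{BJ}, which underlies Owen's confidence bands \cite{Owen}, has the same limit \cite{WK}. Jager and Wellner \cite{JW} extended this to a whole family of divergences. In $\R^d$ the affine invariant substitute for half-lines is the class of halfspaces \cite{BM}. For this class growth rates are known \cite{Alexander}, but to our knowledge no limit law has been obtained for either statistic, even for a bivariate normal sample. In this article we obtain these laws.

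Let $d\ge2$ and let $X_1,\dots,X_n$ be independent, with a law $\mu$ that has a log-concave density $f$. Write $\mu_n$ for the empirical measure and $\cH$ for the set of closed halfspaces with $0<\mu(H)\le1/2$. For $s>0$ put
\[
\phi_s(t)=\frac{1-s+st-t^s}{s(1-s)},\qquad K_s(a,q)=q\,\phi_s\Big(\frac aq\Big)+(1-q)\,\phi_s\Big(\frac{1-a}{1-q}\Big),
\]
where $\phi_1(t)=t\log t-t+1$. Our statistics are
\[
S_n(s):=\sup_{H\in\cH}nK_s\big(\mu_n(H),\mu(H)\big).
\]
As $K_s(a,q)=K_s(1-a,1-q)$, this is also the supremum over all halfspaces with $0<\mu(H)<1$. The Berk--Jones statistic is $S_n(1)$, and the higher criticism statistic is $\sqrt{2S_n(2)}$. Throughout, $\ell_n:=\log\log n$, and $E,E'$ are independent standard exponential variables.

Our first result concerns densities proportional to $e^{-\psi(\gamma(x))}$, where $\gamma$ is the gauge of a smooth convex body $D$ and $\psi$ is regularly varying of index $\beta$. The exact assumptions are in Section~\ref{ss:light}, along with the definitions of the centro-affine surface area $\Omega(D)$ and of a Pickands constant $\cP_d\in(0,\infty)$. For a Gaussian law, $\beta=2$ and $\Omega(D)$ is the area of the unit sphere.

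\begin{theorem}\label{t:light}
Let $f$ be a light-tailed density as in Section~\ref{ss:light}.
\begin{enumerate}[label=(\roman*)]
\item If $\frac{d-1}{d+1}<s\le1$, then
\[
S_n(s)-\frac{d+1}{2}\,\ell_n-\Big(d-\frac12\Big)\log\ell_n-\log c_f\ \Rightarrow\ -\log E,
\]
where $c_f=2^d\pi^{-1/2}\big(\frac{d+1}2\big)^{d-3/2}\beta^{(d-1)/2}\,\cP_d\,\Omega(D)$.
\item If $s>1$, then, jointly with (i),
\[
\frac{[s(s-1)S_n(s)]^{1/(s-1)}}{(\log n)^{(d-1)/2}}\ \Rightarrow\ \Big(\frac{\beta}{2\pi}\Big)^{(d-1)/2}\frac{\Omega(D)}{E'}.
\]
\item If $0<s\le\frac{d-1}{d+1}$, then $S_n(s)/\ell_n\to(d-1)/(2s)$ in probability.
\end{enumerate}
\end{theorem}

Behind this is a result that needs no smoothness. Let $\dep(x):=\inf\{\mu(H):x\in H\}$ be the halfspace depth, and set
\[
w(p):=\mu\{\dep<p\},\qquad \Delta_n:=\min_{i\le n}\dep(X_i).
\]
Thus $w(p)$ is the mass of the \emph{wet part} at level $p$, and
\begin{equation}\label{e:Delta}
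\P(\Delta_n\ge p)=(1-w(p))^n.
\end{equation}
We distinguish a logarithmic and a polynomial regime, as $p\to0$:
\begin{align*}
\text{(L)}\qquad & w(p)=p\,(\log 1/p)^{\kappa+o(1)}\quad\text{for some }\kappa\ge0,\\
\text{(P)}\qquad & w(p)=p^{\alpha+o(1)}\quad\text{for some }\alpha\in(0,1).
\end{align*}
Let $\Sigma_n$ be the volume of $\{H\in\cH:\mu(H)\ge1/n\}$ in the sense of Definition~\ref{d:vol}.

\begin{theorem}\label{t:general}
Let $\mu$ have a log-concave density.
\begin{enumerate}[label=(\alph*)]
\item Under \textup{(L)}, if $\frac{\kappa}{\kappa+1}<s\le1$, then $S_n(s)-b_n\Rightarrow-\log E$, where
\[
b_n:=\log\Sigma_n+\Big(d-\frac12\Big)\log\log\Sigma_n+\log\frac{2^d}{\sqrt\pi}.
\]
The same limit holds conditionally on $\{\Delta_n\ge p_n\}$ whenever $nw(p_n)$ is bounded.
\item Under \textup{(L)}, if $0<s\le\frac{\kappa}{\kappa+1}$, then $S_n(s)/\ell_n\to\kappa/s$ in probability.
\item Under \textup{(P)}, $S_n(1)+\log(n\Delta_n)\to-1$ in probability.
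\item Under \textup{(L)} with $\kappa>0$, or under \textup{(P)}, if $s>1$, then $s(s-1)(n\Delta_n)^{s-1}S_n(s)\to1$ in probability.
\end{enumerate}
\end{theorem}

The proof starts from the observation that a log-concave law looks the same near every halfspace, up to an affine map and dimensional constants. It follows that there are about $w(p)/p$ essentially different halfspaces of mass $p$, and that each overlaps appreciably with few others. This is a log-concave form of the cap covering idea of B\'ar\'any and Larman \cite{BL}. Halfspaces holding many points are then treated with the Gaussian approximation of \cite{CCK}, Pickands' theorem in the form given in \cite{CL}, and the normal comparison lemma. Those holding few points are treated by counting.

The closest earlier work is that of Alexander \cite{Alexander} and Einmahl \cite{Einmahl}. Alexander found growth rates of weighted empirical processes over Vapnik--Chervonenkis classes, with Gaussian halfspaces among the examples; $w(p)/p$ is essentially his capacity function (see also \cite{GK}). Einmahl showed that for the class of quadrants the standardized empirical process has, in dimension at least two, a limit that is a transform of an exponential variable. Theorem~\ref{t:general}(d) is the counterpart for halfspaces. Gumbel limits for standardized Gaussian noise over cubes and rectangles are due to Kabluchko \cite{Kabluchko}, who also argues from local Pickands asymptotics.

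Since the wet part of a convex body is well understood, we also get the following.

\begin{corollary}\label{c:bodies}
Let $\mu$ be uniform on a convex body $D$ of volume one.
\begin{enumerate}[label=(\roman*)]
\item If $D$ is a polytope with $F$ complete flags, then $b_n=d\,\ell_n+(d-\frac12)\log\ell_n+O(1)$ and
\[
\Big(S_n(1)-b_n,\ \frac{2S_n(2)}{(\log n)^{d-1}}\Big)\Rightarrow\Big(-\log E,\ \frac{F}{d!\,d^{d-1}E'}\Big).
\]
\item Suppose that $D$ has affine surface area $\operatorname{as}(D)>0$. Let $\omega_{d-1}$ be the volume of the unit ball of $\R^{d-1}$ and $c_D=\frac12\big((d+1)/\omega_{d-1}\big)^{2/(d+1)}\operatorname{as}(D)$. Then
\[
S_n(1)-\frac{d-1}2\log n\ \Rightarrow\ \frac{d+1}{2}\log\frac{c_D}{E}-1,
\]
and $2S_n(2)\,e^{-S_n(1)-1}\to1$ in probability.
\end{enumerate}
\end{corollary}

The paper is organized as follows. Section~\ref{s:setup} develops the geometry of halfspaces and computes $w$ and $\Sigma_n$ for light tails. Section~\ref{s:tails} contains the tail estimates, and Section~\ref{s:limits} the proofs of the results above. In Section~\ref{s:est} we allow the mean and covariance of a Gaussian law to be estimated.

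\section{Setup}\label{s:setup}

The letters $c,C$ denote positive constants that depend only on $d$, and on $s$ where it appears. Further dependence is shown by subscripts. We write $a\asymp b$ when $a/b$ is bounded away from $0$ and $\infty$, and ``with high probability'' means with probability tending to one. Points of $\R^d$ are written $x=(y,z)$ with $y\in\R^{d-1}$, and $B(x,r)$ is a Euclidean ball. We equip the halfspaces with the Jaccard distance
\[
\rho(H,H'):=\frac{\mu(H\triangle H')}{\mu(H\cup H')}.
\]
Balls and separated sets of halfspaces always refer to $\rho$.

\begin{lemma}\label{l:normal}
For every $H\in\cH$ there is an affine bijection $A$ with $A\{z\ge0\}=H$ such that $g:=|\det A|\,(f\circ A)/\mu(H)$ satisfies
\begin{equation}\label{e:normal}
g\ge c\ \text{ on }B(0,c),\qquad g(x)\le Ce^{-c|x|}\ \text{ when }z\ge-c(1+|y|).
\end{equation}
\end{lemma}

\begin{proof}
Let $H^*\supset H$ be the parallel halfspace of mass $\frac32\mu(H)$. Choose coordinates in which $\mu(\,\cdot\mid H^*)$ is isotropic and $H=\{z\ge z_0\}$. Like every isotropic log-concave density, its density $q$ satisfies $q\ge c$ on $B(0,c)$ and $q(x)\le Ce^{-c|x|}$; see \cite[Theorem 5.14]{LV} and \cite[Theorem 2]{KS}.

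The two sides of $\{z=z_0\}$ have $q$-masses $1/3$ and $2/3$. Hence each side contains a point of $B(0,C)$ at which $q\ge c$ and $|z-z_0|\ge c$. By log-concavity, $q\ge c$ on the convex hull of these two points and $B(0,c)$. This hull contains a ball of radius $c$ centered on $\{z=z_0\}$. Move the origin to the center of that ball. This gives the lower bound in \eqref{e:normal}, and it gives the upper bound on $H^*\supset\{z\ge-c\}$.

Now choose $R\ge1$, depending only on $d$, so that $g\le g(0)/e$ on $H^*\cap\{|x|=R\}$. Let $z\ge-\eta(1+|y|)$, where $\eta=c/(2R)$. If $|x|\le R$, then $x\in H^*$. Otherwise $Rx/|x|\in H^*$, and log-concavity along the ray through $x$ gives $g(x)\le g(0)e^{-|x|/R}$.
\end{proof}

We call $A$ a \emph{normal map} for $H$. For $\xi=(\xi_0,\xi')\in\R\times\R^{d-1}$ put $\xi[y]:=\xi_0+\langle\xi',y\rangle$ and
\begin{equation}\label{e:chart}
H(\xi):=A\{z\ge\xi[y]\},\qquad N_H(\xi):=\int_{\R^{d-1}}\big|\xi[y]\big|\,g(y,0)\dd y.
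\end{equation}
The map $\xi\mapsto H(\xi)$ is a chart of the $d$-dimensional manifold of halfspaces.

\begin{lemma}\label{l:chart}
There are $r_0,r_1\in(0,1/4)$, depending only on $d$, such that the following hold for every $H\in\cH$.
\begin{enumerate}[label=(\roman*)]
\item $c|\xi|\le N_H(\xi)\le C|\xi|$, and for $|\xi|,|\zeta|\le r\le r_0$,
\[
\rho\big(H(\xi),H(\zeta)\big)=\big(1+O(\sqrt r)\big)N_H(\xi-\zeta).
\]
\item If $\xi$ ranges over a subset of $B(0,r_0)$ of diameter $\eta$, then the union and the intersection of the $H(\xi)$ differ in mass by at most $C\eta\mu(H)$.
\item If $\rho(H,H')\le r_1$, then $H'=H(\xi)$ with $|\xi|\le C\rho(H,H')\le r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $N_H$, and part (ii), follow by integrating \eqref{e:normal}. Let $0<\tau\le1/2$ and $|z|,|z'|\le c\tau/2$. Then $((1-\tau)y,z')=(1-\tau)(y,z)+\tau(0,z'')$ with $|z''|\le c$. Log-concavity and \eqref{e:normal} give $g((1-\tau)y,z')\ge e^{-C\tau}g(y,z)$. Therefore
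\[
e^{-C\tau}g\big(y/(1-\tau),0\big)\le g(y,z)\le e^{C\tau}g\big((1-\tau)y,0\big),\qquad |z|\le c\tau/2.
\]
The integrals over $y$ of the outer terms differ by $O(\tau)$, so
\[
\int\sup_{|z|\le c\tau/2}|g(y,z)-g(y,0)|\dd y\le C\tau.
\]
Next,
\[
\frac{\mu(H(\xi)\triangle H(\zeta))}{\mu(H)}=\int\bigg|\int_{\xi[y]}^{\zeta[y]}g(y,z)\dd z\bigg|\dd y.
\]
Replace $g(y,z)$ here by $g(y,0)$. On $|y|\le r^{-1/4}$ the previous estimate, with $\tau=Cr^{3/4}$, bounds the error by $C\sqrt r\,|\xi-\zeta|$. On $|y|>r^{-1/4}$ the same bound follows from \eqref{e:normal}. Since $\mu(H(\xi)\cup H(\zeta))=(1+O(r))\mu(H)$, this proves (i).

In (iii), the lower bound in \eqref{e:normal} shows that $A^{-1}H'$ and $\{z\ge0\}$ differ within $B(0,c)$ by a set of volume at most $Cr_1$. For small $r_1$ this forces $H'=H(\xi)$ with $|\xi|\le r_0$, and (i) applies.
\end{proof}

In particular, the union of all halfspaces within distance $r_1$ of $H$ has mass at most $C\mu(H)$. We call this union the \emph{envelope} of $H$.

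\subsection{The volume of a set of halfspaces}

Consider a norm of the form $N(\xi)=\int|\langle\xi,\theta\rangle|\,m(\mathrm{d}\theta)$, with $m$ a measure on $\R^d$. The norms $N_H$ are of this form. There is a continuous stationary centered Gaussian field $Y_N$ on $\R^d$ with covariance $e^{-N(\xi-\zeta)/2}$. Let $\bar\Phi$ be the standard normal tail and put $\Psi(u):=u^{2d}\bar\Phi(u)$. Pickands' theorem for fields (\cite{CL}; see also \cite[Section 3]{Kabluchko}) states that, for every compact Jordan measurable $Q$ of positive volume,
\begin{equation}\label{e:pickands}
\P\Big(\sup_QY_N>u\Big)\sim\cP(N)\vol(Q)\Psi(u),\qquad u\to\infty.
\end{equation}
Here
\[
\cP(N):=\lim_{T\to\infty}T^{-d}\,\E\sup_{\xi\in[0,T]^d}e^{V(\xi)-N(\xi)/2}\in(0,\infty),
\]
where $V$ is centered Gaussian with $V(0)=0$ and $\operatorname{Var}(V(\xi)-V(\zeta))=N(\xi-\zeta)$. By \eqref{e:pickands} and Slepian's inequality, $\cP$ is monotone in $N$, and $\cP(N\circ L)=|\det L|\,\cP(N)$ for invertible linear $L$.

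A change of variables shows that \eqref{e:chart} defines the same norm on the tangent space at $H$ for every affine bijection $A$ with $A\{z\ge0\}=H$, normal or not. So the following definition does not depend on coordinates.

\begin{definition}\label{d:vol}
The measure $\sigma$ on $\cH$ has density $\cP(N_H)$ at $H$, with respect to Lebesgue measure in the chart \eqref{e:chart} centered at $H$. We put $\Sigma_n:=\sigma\{H\in\cH:\mu(H)\ge1/n\}$.
\end{definition}

By Lemma~\ref{l:chart}(i), in a normal chart at $H$ the density of $\sigma$ on $B(0,r)$ is $(1+O(\sqrt r))\cP(N_H)$. A ball of radius $\eta\le r_1$ about $H$ thus has $\sigma$-measure at most $C\eta^d$, and at least $c\eta^d$ if $\mu(H)\le1/4$.

\subsection{Counting halfspaces}

The next lemma is the source of all the approximate independence that we need.

\begin{lemma}\label{l:overlap}
Let $H\in\cH$, $0<r\le r_1$ and $0<\delta\le1/2$. An $r$-separated family of halfspaces $H'\in\cH$ with $\mu(H\cap H')\ge\delta\sqrt{\mu(H)\mu(H')}$ has at most $C_r\delta^{-C}$ members.
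\end{lemma}

\begin{proof}
Take coordinates in which the normal map of $H$ is the identity, and let $A'$ be a normal map for $H'$. Write $p=\mu(H)$ and $p'=\mu(H')$. The hypothesis gives $\min(p,p')\ge\delta^2\max(p,p')$, and hence $\mu(H\cap H')\ge\delta^2\max(p,p')$. By \eqref{e:normal}, for $L=C\log(1/\delta)$ the convex set
\[
R:=H\cap H'\cap B(0,L)\cap A'B(0,L)
\]
has mass at least $\delta^2\max(p,p')/2$. On $R$ the density of $\mu$ is at most $Cp$, and also at most $Cp'/|\det A'|$. Thus $\vol(R)\ge c\delta^2$ and $|\det A'|\le C\delta^{-2}L^d$.

The first bound shows that $R$, and so $A'B(0,L)$, contains a ball of radius $c\delta^2L^{1-d}$. Together with the second bound, this puts all singular values of the linear part of $A'$ in $[\delta^C,\delta^{-C}]$. As $R$ is nonempty, also $|A'0|\le\delta^{-C}$.

Divide the set of such affine maps into $C_r\delta^{-C}$ classes, within each of which the coefficients differ by at most $cr\delta^{C}$. If $A',A''$ lie in one class, then $(A')^{-1}A''$ differs from the identity by a small multiple of $r$. Lemma~\ref{l:chart}(i) then gives $\rho(H',H'')<r$.
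\end{proof}

Put $v(p):=w(p)/p$ and $\cH_p:=\{H:p/2\le\mu(H)\le p\}$ for $p\le1/2$.

\begin{lemma}\label{l:count}
Let $0<r\le r_1$. Every $r$-separated subset of $\cH_p$ has at most $C_rv(p)$ members, and there is an $r$-separated family of at least $cv(p)$ halfspaces of mass exactly $p$. Moreover,
\begin{equation}\label{e:Sigma}
\sigma(\cH_p)\le Cv(p),\qquad \Sigma_n\asymp\sum_{j:\,2\le2^j\le n}v(2^{-j}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{H_i\}\subset\cH_p$ be $r$-separated, with normal maps $A_i$. With $c$ as in \eqref{e:normal}, put $O_i:=A_iB((0,c/2),c/4)$. Then $O_i\subset\{\dep<p\}$ and $\mu(O_i)\ge c'p$. A halfspace containing a point of $O_i$ contains, in the coordinates of $A_i$, half of the ball of radius $c/4$ about that point. So $O_i\cap O_j\ne\emptyset$ implies $\mu(H_i\cap H_j)\ge c'p$. By Lemma~\ref{l:overlap} no point lies in more than $C_r$ of the $O_i$, which proves the upper bound.

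Each point of depth less than $p$ lies in a halfspace of mass exactly $p$. The envelopes of a maximal $r$-separated family of such halfspaces therefore cover $\{\dep<p\}$, which proves the lower bound. Finally, \eqref{e:Sigma} follows from the bounds on the $\sigma$-measure of balls and from $v(p/2)\le2v(p)$.
\end{proof}

\subsection{The class of light-tailed densities}\label{ss:light}

Let $D$ be a convex body with the origin in its interior, whose boundary is $C^2$ with positive Gauss curvature. Let $\gamma$ be its gauge and $h$ its support function. For $\theta\in S^{d-1}$, let $x_\theta$ be the boundary point with outer normal $\theta$ and $\mathsf{k}(\theta)$ the Gauss curvature there. The \emph{centro-affine surface area} of $D$ is
\[
\Omega(D):=\int_{S^{d-1}}h(\theta)^{(1-d)/2}\,\mathsf{k}(\theta)^{-1/2}\dd\theta.
\]
The densities in Theorem~\ref{t:light} are $f=C_0e^{-\psi\circ\gamma}$, where $\psi:[0,\infty)\to\R$ is convex, nondecreasing, differentiable and regularly varying of index $\beta\ge1$. We set $\cP_d:=\cP(N_0)$, where $N_0(\xi):=\E|\xi[Y]|$ for a standard normal vector $Y$ in $\R^{d-1}$.

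\begin{proposition}\label{p:light}
For such a density, as $p\to0$ and $n\to\infty$,
\[
w(p)\sim\Omega(D)\,p\Big(\frac{\beta\log(1/p)}{2\pi}\Big)^{(d-1)/2},\qquad
\Sigma_n\sim\frac{2}{d+1}\,\beta^{(d-1)/2}\,\cP_d\,\Omega(D)\,(\log n)^{(d+1)/2}.
\]
\end{proposition}

\begin{proof}
We use the affine normalization of Balkema and Embrechts \cite{BE}. Put $a=a(t):=1/\psi'(t)$. By the monotone density theorem, $\psi'$ is regularly varying and $t/a\sim\beta\psi(t)\to\infty$. Let $H_{\theta,t}:=\{x:\langle\theta,x\rangle\ge th(\theta)\}$. Every halfspace of small mass has this form, with $t$ large.

On the tangent plane at $x_\theta$, the Hessian of $\gamma$ is the second fundamental form divided by $h(\theta)$. So there is a linear map $A_\theta$, taking $(0,1)$ to $x_\theta$ and $\{z=0\}$ to $\theta^\perp$, with
\[
\gamma(A_\theta(y,1))=1+\tfrac12|y|^2+o(|y|^2),\qquad |\det A_\theta|=h^{(d+1)/2}\mathsf{k}^{-1/2}.
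\]
This and all the limits below are uniform in $\theta$. Put $A_{\theta,t}(y,z):=A_\theta(\sqrt{ta}\,y,\,t+az)$. By homogeneity, $\gamma(A_{\theta,t}(y,z))=t+a(z+|y|^2/2+o(1))$, and so
\begin{equation}\label{e:GE}
\frac{f(A_{\theta,t}(y,z))}{C_0e^{-\psi(t)}}\to e^{-z-|y|^2/2}\qquad\text{locally uniformly as }t\to\infty.
\end{equation}
Log-concavity along rays bounds the left side by $Ce^{-|x|/3}$ on $\{z\ge0\}$ for large $t$. Hence
\begin{equation}\label{e:mass}
\mu(H_{\theta,t})\sim(2\pi ta)^{(d-1)/2}\,a\,|\det A_\theta|\,C_0e^{-\psi(t)},
\end{equation}
and in particular $-\log\mu(H_{\theta,t})\sim\psi(t)$. Also, in the chart given by $A_{\theta,t}$, the norm \eqref{e:chart} tends to $N_0$.

Write a halfspace as $\{x:\langle b,x\rangle\ge1\}$. For $H_{\theta,t}$ we have $b=\theta/(th(\theta))$, so $\mathrm{d}b=t^{-d-1}h^{-d}\dd t\dd\theta$. In the chart, $A_\theta^{\top}b=(-\sqrt{a/t}\,\xi',1)/(t+a\xi_0)$, so at $\xi=0$ we have $|\det A_\theta|\dd b=t^{-d-1}a(a/t)^{(d-1)/2}\dd\xi$. It follows that
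\[
\mathrm{d}\sigma=(\cP_d+o(1))\,h^{(1-d)/2}\mathsf{k}^{-1/2}\,(\beta\psi(t))^{(d-1)/2}\psi'(t)\dd t\dd\theta.
\]
Integrating up to $\psi(t)=(1+o(1))\log n$ gives the formula for $\Sigma_n$.

Under the limit density in \eqref{e:GE}, the halfspace $\{z\ge\langle\xi',y\rangle\}$ has mass $(2\pi)^{(d-1)/2}e^{|\xi'|^2/2}$. Every other halfspace with the origin on its boundary has infinite mass. Fatou's lemma and compactness of the set of normals therefore give $\dep(tx_\theta)\sim\mu(H_{\theta,t})$. In the coordinates $x=tx_\theta$ we have $\mathrm{d}x=t^{d-1}h\,\mathsf{k}^{-1}\dd t\dd\theta$, and by \eqref{e:mass},
\[
\int_t^\infty r^{d-1}C_0e^{-\psi(r)}\dd r\sim t^{d-1}a\,C_0e^{-\psi(t)}\sim\frac{\mu(H_{\theta,t})}{|\det A_\theta|}\Big(\frac{\beta\psi(t)}{2\pi}\Big)^{(d-1)/2}.
\]
Take $t$ with $\mu(H_{\theta,t})=(1+o(1))p$ and integrate against $h\,\mathsf{k}^{-1}\dd\theta$. This gives the formula for $w$.
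\end{proof}

\section{Tail estimates}\label{s:tails}

Write $J_n^s(H):=nK_s(\mu_n(H),\mu(H))$ and $J_n:=J_n^1$. We use two standard inequalities. The first is Chernoff's bound: for a fixed set $S$,
\begin{equation}\label{e:chernoff}
\P\big(nK_1(\mu_n(S),\mu(S))>x\big)\le2e^{-x}.
\end{equation}
For the second, let $\mathcal F$ consist of functions $\mathbf 1_H$, or of functions $\mathbf 1_H-\mathbf 1_{H_0}$, that all vanish off a set of mass $q$. Put $V:=n\sup_{F\in\mathcal F}|\mu_n F-\mu F|$ and $\varsigma^2:=n\sup_{F\in\mathcal F}\operatorname{Var}_\mu F$. Then
\begin{equation}\label{e:bousquet}
\E V\le C\sqrt{nq},\qquad\P\Big(V>\E V+\sqrt{2x(\varsigma^2+4\E V)}+x\Big)\le e^{-x}.
\end{equation}
The mean is bounded by \cite[Theorem 2.14.1]{VW}, because halfspaces form a Vapnik--Chervonenkis class. The tail bound is Bousquet's inequality \cite{Bousquet}.

\begin{proposition}\label{p:tail}
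For every $\eps>0$, and all $n$, $p\le1/2$ and $x\ge0$,
\[
\P\Big(\sup_{H\in\cH_p}J_n(H)>x\Big)\le C_\eps\,v(p)\,e^{-(1-\eps)x}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:count} it suffices to prove the bound, without the factor $v(p)$, for the part of $\cH_p$ in one ball of radius $r_1$. We may take $x$ large. Let $k=np$.

Suppose first that $k\le x^2$. The envelope of the center holds more than $x^3$ sample points with probability at most $(C/x)^{x^3}\le e^{-x}$; we discard this event. By Lemma~\ref{l:chart}, there are $Cx^{4d}$ pairs of sets $S^-\subset S^+$ with $\mu(S^+\setminus S^-)\le Cpx^{-4}$ such that each $H$ in question satisfies $S^-\subset H\subset S^+$ for one of the pairs. On the interval $I=[\mu(S^-),\mu(S^+)]$,
\begin{equation}\label{e:deriv}
\Big|\frac{\partial}{\partial q}nK_1(\mu_n(H),q)\Big|=\frac{n|q-\mu_n(H)|}{q(1-q)}
\end{equation}
is at most $Cx^3/p$. So $J_n(H)>x$ implies $nK_1(\mu_n(H),q)>x-1$ for all $q\in I$, and in particular $\mu_n(H)\notin I$. By monotonicity of $K_1$ in its first argument on each side of $q$, one of the sets $S=S^\pm$ then has $nK_1(\mu_n(S),\mu(S))>x-1$. By \eqref{e:chernoff} the total probability is at most $Cx^{4d}e^{-x}$.

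Suppose now that $k>x^2$. Split the ball into $C_\eps$ pieces, on each of which $\mu(H)(1-\mu(H))$ varies by a factor of at most $1+\eps/2$. On one piece apply \eqref{e:bousquet} with $x'=(1-\eps)x$ in place of $x$. Since $\varsigma\asymp\sqrt k>x$, outside an event of probability $e^{-x'}$ we have $V\le\varsigma\sqrt{2x'}\,(1+O(x^{-1/2}))$. Then $\mu_n(H)/\mu(H)=1+O(x^{-1/2})$, and Taylor's formula gives
\[
J_n(H)\le\big(1+O(x^{-1/2})\big)\frac{V^2}{2n\mu(H)(1-\mu(H))}\le\big(1+O(x^{-1/2})\big)(1+\eps/2)x'<x.\qedhere
\]
\end{proof}

For $s>1$, a large value of $J^s_n$ can be traced either to a large value of $J_n$ or to a single observation.

\begin{lemma}\label{l:det}
Let $s>1$ and $\Delta_n<1/n$. Then $S_n(s)\ge nK_s(1/n,\Delta_n)$. Moreover, each $H\in\cH$ satisfies at least one of the following, where $x=\max(1,J_n(H))$:
\begin{enumerate}[label=(\roman*)]
\item $J^s_n(H)\le Cx$;
\item $J^s_n(H)\le nK_s(1/n,\Delta_n)$;
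\item $n\mu(H)\le x$ and $J^s_n(H)\le Cxe^{(s-1)x/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q<a$, the function $K_s(a,q)$ increases in $a$ and decreases in $q$. The first claim follows by taking halfspaces that contain the observation of least depth and whose masses decrease to $\Delta_n$.

Let $m=n\mu_n(H)$ and $k=n\mu(H)$. Then $x\ge k\phi_1(m/k)$ and $J_n^s(H)\le k\phi_s(m/k)+C(m-k)^2/n$. On $[0,e^2]$ both $\phi_1(t)$ and $\phi_s(t)$ are comparable to $(t-1)^2$, so (i) holds if $m\le e^2k$. If $m=1>e^2k$, then $\Delta_n\le\mu(H)<1/n$ and (ii) holds. In the remaining case $m\ge2$ and $m>e^2k$. From $m(\log(m/k)-1)\le x$ we get $k<m\le x$ and $m/k\le e^{1+x/2}$. Since $J^s_n(H)\le Cm(m/k)^{s-1}$, this gives (iii).
\end{proof}

We record that, as $n\to\infty$ and $nq\to0$,
\begin{equation}\label{e:one}
nK_1(1/n,q)=-\log(nq)-1+o(1),\qquad nK_s(1/n,q)\sim\frac{(nq)^{1-s}}{s(s-1)}\quad(s>1).
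\end{equation}

\section{Limit laws and asymptotic independence}\label{s:limits}

\subsection{The logarithmic regime}

Assume (L) throughout this subsection. By \eqref{e:Sigma}, $\Sigma_n=(\log n)^{\kappa+1+o(1)}$. Define
\[
\cM:=\Big\{H:\frac{(\log n)^9}{n}\le\mu(H)\le\frac1{\log n}\Big\},\qquad Z_n(H):=\frac{\sqrt n\,(\mu_n(H)-\mu(H))}{\sqrt{\mu(H)}}.
\]
Only $O(\ell_n)$ dyadic levels between $1/n$ and $1/2$ are not contained in $\cM$. Hence $\sigma(\cM)\sim\Sigma_n$.

\begin{lemma}\label{l:reduce}
For every $\eps>0$, with high probability,
\[
\sup_{H\in\cH\setminus\cM}J_n(H)\le(\kappa+\eps)\ell_n\qquad\text{and}\qquad S_n(1)\le(\kappa+2)\ell_n.
\]
For every $s>0$, $\sup_{\cM}|J_n^s-Z_n^2/2|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $p=n^{-1}(\log n)^{-\kappa-1}$. Since $nw(p)\to0$, with high probability all halfspaces of mass less than $p$ are empty, and on them $J_n\le2np\to0$. The sum of $v(2^{-j})$ over the remaining dyadic levels is $(\log n)^{\kappa+1+o(1)}$. Over those not contained in $\cM$ it is $(\log n)^{\kappa+o(1)}$. The two bounds now follow from Proposition~\ref{p:tail}.

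Write $\mu_n(H)=(1+t)\mu(H)$. On $\cM$, the inequality $J_n(H)\ge n\mu(H)\phi_1(1+t)$ and the second bound give $|t|\le(\log n)^{-4}$. Taylor's formula then yields $J_n^s=(1+O(1/\log n))Z_n^2/2$. The case $s=1$ shows that $Z_n^2=O(\ell_n)$, and the last claim follows.
\end{proof}

Let $W$ be Gaussian white noise with intensity $\mu$, and let $G(H):=W(H)/\sqrt{\mu(H)}$, taken continuous in $H$. In the next three results, $u=u_n\to\infty$ is any sequence with
\begin{equation}\label{e:level}
2\Sigma_n\Psi(u)\to\lambda\in(0,\infty).
\end{equation}
Then $u^2\sim2(\kappa+1)\ell_n$, and $\Sigma_n\le e^{u^2/2}$ for large $n$. Changing $u$ by $o(1/u)$ preserves \eqref{e:level}.

\begin{lemma}\label{l:osc}
For $Y=G$ and for $Y=Z_n$, for all large $n$ and all $H_0\in\cM$,
\[
\P\Big(\sup_{\rho(H,H_0)\le u^{-12}}|Y(H)-Y(H_0)|>u^{-2}\Big)\le Ce^{-u^2}.
\]
\end{lemma}

\begin{proof}
Let $p=\mu(H_0)$ and $\eta=u^{-12}$. By Lemma~\ref{l:chart}, the sets $H\triangle H_0$ lie in a common set of mass $C\eta p$. Apply \eqref{e:bousquet} with $x=u^2$, and recall that $np\ge(\log n)^9$. Outside an event of probability $Ce^{-u^2}$, this gives
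\[
\big|\sqrt{\mu(H)}\,Z_n(H)-\sqrt p\,Z_n(H_0)\big|\le Cu\sqrt{\eta p}\quad\text{for all such }H,\qquad |Z_n(H_0)|\le Cu.
\]
The same bounds hold for $G$, by Dudley's entropy bound and Borell's inequality, since the canonical distance of $W$ in the chart is comparable to $\sqrt{p|\xi-\zeta|}$. As $\mu(H)=(1+O(\eta))p$, the oscillation is $O(u^{-5})$.
\end{proof}

\begin{proposition}\label{p:gauss}
Under \eqref{e:level}, $\P(\sup_{\cM}|G|\le u)\to e^{-\lambda}$.
\end{proposition}

\begin{proof}
Fix a small $r>0$, and then $\eta>0$ much smaller than $r$. The correlation of $G$ is $R(H,H')=\mu(H\cap H')/\sqrt{\mu(H)\mu(H')}$. It satisfies
\begin{equation}\label{e:corr}
0\le R\le\sqrt{1-\rho},\qquad -\log R=\tfrac12\rho\,(1+O(\rho))\quad\text{as }\rho\to0.
\end{equation}
By Lemma~\ref{l:chart}, Slepian's inequality and \eqref{e:pickands} with $N=C|\cdot|$, for fixed small $\eta'$ and large $n$,
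\begin{equation}\label{e:ball}
\P\Big(\sup_{\rho(H,H_0)\le\eta'}|G(H)|>u\Big)\le C(\eta')^d\Psi(u)\qquad\text{for all }H_0\in\cH.
\end{equation}

\emph{Step 1: separated blocks.} Let $H_1,\dots,H_M$ be a maximal $r$-separated subset of $\cM$, so that $M\le C_r\Sigma_n$. By the pigeonhole principle there is $r_j\in[r,2r]$ such that $\{H:|\rho(H,H_j)-r_j|\le3\eta\}$ has $\sigma$-measure at most $C_r\eta$. The shell
\[
T_j:=\{H:|\rho(H,H_j)-r_j|\le2\eta\}
\]
can then be covered by $C_r\eta^{1-d}$ balls of radius $\eta$.

In a normal chart at $H_j$ take the standard grid of closed cubes of side $c\eta$, so that each cube has $\rho$-diameter at most $\eta$. Let $Q_j$ be the union of those cubes that lie in
\[
\{H:\rho(H,H_j)\le r_j,\ \ \rho(H,H_i)>r_i+\eta\text{ for all }i<j\}.
\]
Different blocks $Q_j$ are at distance at least $\eta$. For $H\in\cM$, consider the first $j$ with $\rho(H,H_j)\le r_j+2\eta$. Then $H\in Q_j$ or $H\in T_j$.

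If the ball of radius $3r$ about $H_j$ is not contained in $\cM$, we delete $Q_j$. For such $j$, $\mu(H_j)$ is within a factor $2$ of one of the two bounds defining $\cM$, so there are only $o(\Sigma_n)$ of them by Lemma~\ref{l:count}. Let $Q\subset\cM$ be the union of the remaining blocks. By \eqref{e:ball} and \eqref{e:level},
\begin{equation}\label{e:rest}
\sigma(\cM\setminus Q)\le(C_r\eta+o(1))\Sigma_n,\qquad\P\Big(\sup_{\cM\setminus Q}|G|>u\Big)\le C_r\lambda\eta+o(1).
\end{equation}

\emph{Step 2: one block.} The norms $N_H$, in normal charts, form a relatively compact family. Choose finitely many of them so that every other is within a factor $1+\sqrt r$ of a chosen one. By Lemma~\ref{l:chart}(i) and \eqref{e:corr}, the correlation of $G$ on $Q_j$ lies between the two functions $\exp(-(1\pm C\sqrt r)N(\xi-\zeta)/2)$, for a chosen norm $N$. For fixed $r$ and $\eta$ there are only finitely many possible unions of cubes. So Slepian's inequality and \eqref{e:pickands} give, uniformly in $j$,
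\[
\P\Big(\sup_{Q_j}G>u\Big)=\big(1+O(\sqrt r)+o(1)\big)\sigma(Q_j)\Psi(u).
\]
Increments of $G$ on $Q_j$ have variance $O(r)$, and their supremum has bounded mean. By Borell's inequality, the probability that $G$ both exceeds $u$ and falls below $-u$ on $Q_j$ is at most $e^{-u^2}$. Hence
\begin{equation}\label{e:sum}
\sum_j\P\Big(\sup_{Q_j}|G|>u\Big)=\lambda\big(1+O(\sqrt r)+O(C_r\eta)\big)+o(1),
\end{equation}
and the largest term of the sum tends to zero.

\emph{Step 3: different blocks.} In each block choose a maximal $u^{-12}$-separated set, and let $\mathcal N$ be the union of these sets. Then $|\mathcal N|\le C\Sigma_nu^{12d}$. By Lemma~\ref{l:osc}, passing from $Q$ to $\mathcal N$ changes the supremum on each block by at most $u^{-2}$, outside events whose probabilities sum to $o(1)$. As a shift of $u$ by $u^{-2}$ preserves \eqref{e:level}, we may work on $\mathcal N$.

Let $\widetilde G$ have the law of $G$ on each block, with different blocks independent. The normal comparison lemma \cite[Theorems 4.2.1 and 11.1.2]{LLR} gives
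\[
\Big|\P\big(\max_{\mathcal N}|G|\le u\big)-\P\big(\max_{\mathcal N}|\widetilde G|\le u\big)\Big|\le C\sum\frac{R}{\sqrt{1-R^2}}\exp\Big(-\frac{u^2}{1+R}\Big),
\]
where the sum is over pairs of points of $\mathcal N$ in different blocks. For these pairs $R\le1-\eta/2$, by \eqref{e:corr}.

By Lemma~\ref{l:overlap}, each point of $\mathcal N$ has at most $e^{Cu}$ partners with $R\ge e^{-u}$. These pairs contribute at most
\[
C_\eta\exp\Big(\frac{u^2}2+Cu-\frac{u^2}{2-\eta/2}\Big)\to0.
\]
The other pairs contribute at most $C|\mathcal N|^2e^{-u}e^{-u^2}\le Cu^{24d}e^{-u}\to0$. So the blocks may be treated as independent. Combine this with \eqref{e:rest} and \eqref{e:sum}, and let $n\to\infty$, $\eta\to0$ and $r\to0$ in that order.
\end{proof}

\begin{proposition}\label{p:emp}
Under \eqref{e:level}, $\P(\sup_{\cM}|Z_n|\le u)\to e^{-\lambda}$.
\end{proposition}

\begin{proof}
We use the following case of \cite[Proposition 2.1]{CCK}. Let $U_1,\dots,U_n$ be i.i.d.\ centered vectors in $\R^m$, whose coordinates have variances in $[1/2,1]$ and are bounded in absolute value by $B\ge1$. Then, on every rectangle, the law of $n^{-1/2}\sum U_i$ differs from the Gaussian law with the same covariance by at most $C(B^2\log^7(mn)/n)^{1/6}$.

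Let $\mathcal N$ be a maximal $u^{-12}$-separated subset of $\cM$. Apply the result to the coordinates $(\mathbf 1_H(X_i)-\mu(H))/\sqrt{\mu(H)}$, $H\in\mathcal N$. Here $B^2=n/(\log n)^9$ and $m\le C\Sigma_nu^{12d}\le n$, so the error is $O((\log n)^{-1/3})$.

The Gaussian vector can be realized as $G(H)-\sqrt{\mu(H)}\,W(\R^d)$. On $\cM$ it differs from $G$ by at most $|W(\R^d)|/\sqrt{\log n}=o_\P(1/u)$. By Lemma~\ref{l:osc}, for both $G$ and $Z_n$ the suprema over $\mathcal N$ and over $\cM$ differ by at most $u^{-2}$ with high probability. Proposition~\ref{p:gauss} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general} under \textup{(L)}]
(a) Put $M_n:=\sup_{\cM}Z_n^2/2$. For $u=\sqrt{2(b_n+x)}$ we have
\[
2\Sigma_n\Psi(u)\sim2^d\pi^{-1/2}\Sigma_n\,b_n^{d-1/2}e^{-b_n-x}\to e^{-x}.
\]
So $M_n-b_n\Rightarrow-\log E$ by Proposition~\ref{p:emp}. Note that $b_n\sim(\kappa+1)\ell_n$.

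For $0<s<1$, convexity of $s\mapsto t^s$ gives $s\phi_s(t)=1-t+(t-t^s)/(1-s)\le\phi_1(t)$. Hence $J_n^s\le J_n/s$ for $s\le1$. By Lemma~\ref{l:reduce}, with high probability,
\begin{equation}\label{e:split}
\sup_{\cH\setminus\cM}J_n^s\le\frac{\kappa+\eps}{s}\,\ell_n,\qquad\text{while}\qquad\sup_{\cM}J_n^s=M_n+o_\P(1).
\end{equation}
If $\kappa/s<\kappa+1$, it follows that $S_n(s)=M_n+o_\P(1)$.

For the conditional statement, replace each observation of depth less than $p_n$ by an independent draw from $\mu(\,\cdot\mid\dep\ge p_n)$. The new sample has the conditional law of the old one given $\Delta_n\ge p_n$. Only $O_\P(1)$ observations have changed, so $Z_n$ has changed by $O_\P((\log n)^{-9/2})$ uniformly on $\cM$. Thus $M_n-b_n$ has the same limit under the conditional law. The conditioning event has probability bounded away from zero, so $S_n(s)=M_n+o_\P(1)$ holds there too.

(b) The upper bound follows from \eqref{e:split}. For the lower bound let $0<\eps<\kappa$, $q=(\kappa-\eps)\ell_n/n$ and $\delta=\ell_n^{-2}$. Lemma~\ref{l:count} provides a separated family of $cv(q)$ halfspaces of mass $q$. By Lemma~\ref{l:overlap}, a greedy selection leaves $(\log n)^{\kappa+o(1)}$ of them whose pairwise intersections have mass at most $\delta q$.

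The expected number of empty ones among these is $(\log n)^{\eps+o(1)}$. Two of them are both empty with probability at most $(1-2q+\delta q)^n\sim(1-q)^{2n}$. By Chebyshev's inequality, with high probability one of them is empty. For that one, $J_n^s\ge nq\phi_s(0)=(\kappa-\eps)\ell_n/s$.

(d) By \eqref{e:Delta}, $n\Delta_n=(\log n)^{-\kappa+o_\P(1)}$. So $nK_s(1/n,\Delta_n)=(\log n)^{(s-1)\kappa+o_\P(1)}$ by \eqref{e:one}. Apply Lemmas~\ref{l:det} and \ref{l:reduce}. Halfspaces of type (i) have $J^s_n=O(\ell_n)$. Those of type (iii) lie outside $\cM$, so they have $J_n^s\le C\ell_n(\log n)^{(s-1)(\kappa+\eps)/2}$. Taking $\eps<\kappa$, we get $S_n(s)=nK_s(1/n,\Delta_n)$ with high probability, and \eqref{e:one} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:light}]
By Proposition~\ref{p:light}, (L) holds with $\kappa=(d-1)/2$, and
\[
b_n=\frac{d+1}2\,\ell_n+\Big(d-\frac12\Big)\log\ell_n+\log c_f+o(1).
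\]
The same proposition and \eqref{e:Delta} show that $\Omega(D)(\beta\log n/(2\pi))^{\kappa}\,n\Delta_n\Rightarrow E'$. Now apply parts (a), (b) and (d) of Theorem~\ref{t:general}. The conditional statement in (a) gives the independence of $E$ and $E'$.
\end{proof}

\subsection{The polynomial regime}

Here the observation of least depth already dominates at $s=1$.

\begin{proof}[Proof of Theorem~\ref{t:general} under \textup{(P)}]
(c) By \eqref{e:Delta}, $\Delta_n=n^{-1/\alpha+o_\P(1)}$. Choose $\theta$ with $2/(1+\alpha)<\theta<1/\alpha$, and put $p=n^{-\theta}$. Note that $\theta>1$. By Proposition~\ref{p:tail}, with high probability
\[
\sup_{\mu(H)\ge p}J_n(H)\le\big(\theta(1-\alpha)+\eps\big)\log n.
\]
For small $\eps$ this is less than $nK_1(1/n,\Delta_n)=\big((1-\alpha)/\alpha+o_\P(1)\big)\log n$.

Each halfspace of mass less than $p$ lies in one of mass $p$. By Lemma~\ref{l:count} it therefore lies in one of $Cv(p)$ envelopes, each of mass at most $Cp$. The probability that one of these envelopes holds two observations is at most
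\[
Cv(p)(np)^2=n^{2-\theta(1+\alpha)+o(1)}\to0.
\]
Empty halfspaces of mass less than $p$ have $J_n\to0$. Since $\Delta_n<p$ with high probability, we conclude that $S_n(1)=nK_1(1/n,\Delta_n)$ with high probability. Now use \eqref{e:one}.

(d) By (c), in Lemma~\ref{l:det} we have $x\le-\log(n\Delta_n)$ for all $H$, with high probability. The bounds in cases (i) and (iii) are then $o((n\Delta_n)^{1-s})$. So again $S_n(s)=nK_s(1/n,\Delta_n)$ with high probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bodies}]
Here $w(p)$ is the volume of the part of $D$ outside its convex floating body at level $p$. For a polytope, Sch\"utt \cite{Schutt} proved that
\[
w(p)\sim\frac{F}{d!\,d^{d-1}}\,p\,(\log1/p)^{d-1}.
\]
So (L) holds with $\kappa=d-1$, and $\Sigma_n\asymp(\log n)^d$ by \eqref{e:Sigma}. Part (i) follows from \eqref{e:Delta} and Theorem~\ref{t:general}(a),(d).

For every convex body, Sch\"utt and Werner \cite{SW} proved that $p^{-2/(d+1)}w(p)\to c_D$. If $c_D>0$, then (P) holds and $c_Dn\Delta_n^{2/(d+1)}\Rightarrow E$. Part (ii) follows from Theorem~\ref{t:general}(c),(d).
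\end{proof}

\section{Estimated parameters}\label{s:est}

We end with a test of multivariate normality. Let $\hat\mu$ be the Gaussian law with the sample mean and covariance, and let $\hat S_n:=\sup_HnK_1(\mu_n(H),\hat\mu(H))$, the supremum being over all halfspaces. This statistic is affine invariant. Estimating the parameters does not change the limit.

\begin{theorem}\label{t:est}
If $\mu$ is a nondegenerate Gaussian law, then $\hat S_n-S_n(1)\to0$ in probability. Hence $\hat S_n$ obeys Theorem~\ref{t:light}(i), with $\beta=2$ and $D$ the unit ball.
\end{theorem}

\begin{proof}
We may take $\mu$ standard. By passing to complements, it is enough to consider $H=\{\langle\theta,x\rangle\ge t\}$ with $t\ge0$. Put $q=\mu(H)=\bar\Phi(t)$ and $\hat q=\hat\mu(H)$. Then $\hat q=\bar\Phi(\hat t)$ with $|\hat t-t|=O_\P((1+t)/\sqrt n)$, uniformly in $H$. So, uniformly over $q\ge n^{-2}$,
\[
|\hat q/q-1|=O_\P\big(n^{-1/2}\log(e/q)\big).
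\]
With high probability all halfspaces with $q<n^{-2}$ are empty and, by monotonicity in $t$, have $\hat q\le2n^{-2}$. They can be ignored.

Since $nq\,\phi_1(\mu_n(H)/q)\le S_n(1)=O_\P(\ell_n)$, we have $n|\mu_n(H)-q|=O_\P(\sqrt{nq\ell_n}+\ell_n)$. By \eqref{e:deriv}, replacing $q$ by $\hat q$ changes $J_n(H)$ by
\[
O_\P\Big(\sqrt{q\ell_n}\,\log(e/q)+q\log^2(e/q)+n^{-1/2}\ell_n\log n\Big).
\]
This is $o_\P(1)$ on $\cM$ and $O_\P(\sqrt{\ell_n})$ elsewhere. By Lemma~\ref{l:reduce} and Theorem~\ref{t:general}(a), the supremum of $J_n$ over $\cM$ exceeds the supremum over $\cH\setminus\cM$ by at least $\ell_n/2$ with high probability. The claim follows.
\end{proof}

Our results leave three questions open. In the range of Theorem~\ref{t:light}(iii) we have found the first order of $S_n(s)$ but not its limit law. We have not treated wet parts that satisfy neither (L) nor (P), or $s<1$ under (P). We also do not know a closed form for $\cP_d$.

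\end{document}
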